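\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\uv}[1]{\hat{\mathbf{#1}}}

\begin{document}

\title{Measuring the dipole of a cosmological scalar field with a network of binary pulsars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cosmological scalar field that rescales all masses and transition frequencies by a common factor escapes comparisons of co-located clocks. It has been proposed to search for its spatial gradient, a dipole $\bq$, with orbiting atomic clocks. We show that the light-time signal suggested for this purpose cancels. The surviving signal is proportional to gravitational binding energy, which makes binary pulsars a far better network. We prove a lower bound on the response of a neutron star that is independent of its equation of state. With this bound, published timing of two binaries gives $\bq=(1.0\pm1.0,\,-2.8\pm2.1,\,8\pm10)\times10^{-29}\,{\rm m}^{-1}$, with errors about 700 to 7000 times smaller than those obtained from GPS. For a field at rest in the CMB frame, the dipole alone yields $g\dot\phi=(-1.3\pm0.8)\times10^{-10}\,{\rm yr}^{-1}$, the sensitivity previously assigned to future heliocentric networks. A statistical test on seven wider binaries limits a static gradient in any direction to $|\bq|<4.4\times10^{-29}\,{\rm m}^{-1}$ at 95\% confidence.
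\end{abstract}

\maketitle

\section{Introduction}

The dipole of the cosmic microwave background (CMB) indicates that the Sun moves at $370$~km/s through the cosmic rest frame \cite{Planck}. If a scalar field evolves uniformly in that frame, a moving observer sees a spatial gradient as well as a drift in time. A field that is inhomogeneous on very large scales has a gradient even if it does not drift. The three components of this gradient are thus local observables that carry cosmological information.

Networks of atomic clocks have already been used to search for transient scalar signals \cite{Roberts}. Li, Liu, Dailey and Afshordi \cite{Li} extended the idea to a persistent gradient $\bq$. From ten days of Global Positioning System (GPS) data they measured its components with errors of about $6\times10^{-26}\,{\rm m}^{-1}$, and inferred $|g\dot\phi|\lesssim10^{-7}\,{\rm yr}^{-1}$ for the fractional drift of clock frequencies. The case of most interest is a universal coupling, to which laboratory frequency ratios \cite{Lange,Filzinger} are blind. For that case they noted that the frequency signal drops out, and proposed a light-time signal that is $10^5$ times weaker for GPS. The cosmological target of $10^{-10}\,{\rm yr}^{-1}$ was left to future networks.

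Here we reach that target with existing data, using orbiting clocks that are strongly self-gravitating. We derive a nearly optimal lower bound on the force that the gradient exerts on a neutron star, measure all three components of $\bq$, and construct a confidence limit on $|\bq|$ that needs no model of the intrinsic eccentricities of binaries. To our knowledge these are the tightest direct limits on the gradient of a universally coupled field.

The physical ingredients have a long history. Nordtvedt \cite{Nordtvedt} showed that a changing gravitational constant accelerates compact bodies that move through the cosmic frame. Damour and Sch\"afer \cite{DS} found how a differential acceleration polarizes a binary. Their effect has been used to test free fall towards the Galaxy, both statistically \cite{Wex,Stairs,Gonzalez} and directly \cite{Freire,Zhu,Shao}. Related forces have been studied for gradients of nongravitational constants \cite{DD}, for galileons \cite{Hui,Iorio12} and for oscillating dark matter \cite{Blas,Huxhagen}. A phenomenological gradient of Newton's constant was considered in Ref.~\cite{Iorio11}. We compare with the solar-system limits in Sec.~\ref{sec:results}. We begin by specifying the coupling.

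\section{Universally coupled scalar fields}\label{sec:fields}

Frequency ratios of optical and hyperfine transitions depend on the fine-structure constant and on ratios of particle masses. If none of these changes, a field can only multiply all atomic energies and masses by one factor $A(\phi)$. Matter then couples to the metric
\begin{equation}
\tilde g_{\mu\nu}=A^2(\phi)\,g_{\mu\nu}\,,
\end{equation}
where $g_{\mu\nu}$ obeys Einstein's equations. In atomic units, nongravitational physics is independent of $\phi$, while Newton's constant varies as $G\propto A^2$ \cite{Dicke}.

In the rest frame of a given system we define
\begin{equation}
h=\partial_t\ln A\,,\qquad \bq=\nabla\ln A=\tfrac12\nabla\ln G\,.
\end{equation}
Let $g=d\ln A/d\phi$. If $\phi$ is uniform in the CMB frame and the system has velocity $\mathbf w$ in that frame, a Lorentz transformation gives, for $w\ll c$,
\begin{equation}
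h=g\dot\phi\,,\qquad \bq=g\dot\phi\,\mathbf w/c^2\,. \label{eq:kin}
\end{equation}
This $\bq$ is the vector fitted in Ref.~\cite{Li}. We shall treat it first as a free vector and then impose Eq.~(\ref{eq:kin}).

We take the field to be unscreened, with a gradient that is uniform over a few kpc. We also treat it as an external background. The scalar force between ordinary bodies is at most about $10^{-5}$ of gravity \cite{Cassini}, so the gradient sourced by Galactic matter with the same coupling, below $10^{-31}\,{\rm m}^{-1}$, is negligible. For neutron stars we assume in addition that the curvature of $\ln A(\phi)$ is small in Planck units, so that their structure is that of general relativity.

\section{Cancellation of the distance dipole}\label{sec:cancel}

First neglect the gravity of the bodies in the network. Then $g_{\mu\nu}=\eta_{\mu\nu}$, and locally $\ln A=k_\mu x^\mu$. Consider the infinitesimal special conformal transformation
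\begin{equation}
y^\mu=x^\mu+(k\cdot x)\,x^\mu-\tfrac12(x\cdot x)\,k^\mu\,. \label{eq:sct}
\end{equation}
Its differential is
\begin{equation}
dy^\mu=(1+k\cdot x)\,dx^\mu+(k\cdot dx)\,x^\mu-(x\cdot dx)\,k^\mu .
\end{equation}
The last two terms cancel on contraction with $dx_\mu$. To first order in $k$, therefore,
\begin{equation}
dy\cdot dy=(1+2k\cdot x)\,dx\cdot dx=\tilde g_{\mu\nu}dx^\mu dx^\nu .
\end{equation}
The metric that governs clocks, test masses and light is flat at this order. No arrangement of them can detect $k_\mu$ at first order.

This applies to the light-time dipole of Ref.~\cite{Li}. Take $k_\mu=(0,\bq)$. A free observer accelerates at $-c^2\bq$ in the $x$ coordinates, so the lapse in the comoving Rindler frame is $1-\bq\cdot\mathbf x$. The light time to the point $\mathbf x$ is then
\begin{equation}
c\tau=|\mathbf x|\left(1+\tfrac12\,\bq\cdot\mathbf x\right).
\end{equation}
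The second term is the proposed dipole. However, Eq.~(\ref{eq:sct}) at $t=0$ shows that the right-hand side equals $|\mathbf y|$, the distance in atomic units. The dipole only expresses the difference between $|\mathbf y|$ and the coordinate $|\mathbf x|$. Any true first-order signal must involve gravity.

\section{Dipole modulation of orbits}\label{sec:orbits}

The mass $M_*$ of a body includes its binding energy, and so depends on $G$. Its sensitivity is \cite{Eardley}
\begin{equation}
s=-\frac{\partial\ln M_*}{\partial\ln G}\,,
\end{equation}
taken in atomic units at fixed baryon number. The action of the body is $-c^2\int AM_*\,d\tau$, where $\tau$ is the proper time of $g_{\mu\nu}$. Since $d\ln(AM_*)/d\ln A=1-2s$, a slowly moving body has the extra acceleration
\begin{equation}
\delta\mathbf a=-(1-2s)\,(c^2\bq+h\mathbf v)\,.
\end{equation}
The part of $c^2\bq$ that is common to all bodies is removed by Eq.~(\ref{eq:sct}). Two bodies are left with the relative acceleration
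\begin{equation}
\mathbf f=2(s_1-s_2)\,c^2\bq\,. \label{eq:f}
\end{equation}
For an orbit of speed $V$, the variation of $G$ across the orbit and post-Newtonian terms add corrections of order $V^2|\bq|$.

The Earth has $s=4.6\times10^{-10}$ and the Sun has $s=3.5\times10^{-6}$ \cite{Williams}. A neutron star has $s\gtrsim0.1$, as we show in Sec.~\ref{sec:star}. The same gradient thus perturbs a pulsar orbit with $10^8$ times the acceleration that it gives to a GPS orbit. For a pulsar with a white dwarf companion, both the companion's sensitivity and $V^2/c^2$ are below $10^{-4}$. We drop them, and let $s$ refer to the pulsar.

Let $\mathbf r$ point from the companion to the pulsar, and put $\mathbf v=\dot{\mathbf r}$ and $\mathbf L=\mathbf r\times\mathbf v=L\uv k$. Let $M$ be the total mass, $n_b=2\pi/P_b$ the orbital frequency and $V=(GMn_b)^{1/3}$. The acceleration $\mathbf f$ changes the eccentricity vector $\be=\mathbf v\times\mathbf L/GM-\mathbf r/r$ at the rate
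\begin{equation}
\frac{\mathbf f\times\mathbf L+\mathbf r\,(\mathbf v\cdot\mathbf f)-\mathbf f\,(\mathbf v\cdot\mathbf r)}{GM}\,.
\end{equation}
On a nearly circular orbit the second term averages to $\mathbf f\times\mathbf L/2$, the third averages to zero, and $L/GM=1/V$. Adding the relativistic periastron advance gives the Damour--Sch\"afer equation \cite{DS} for our force:
\begin{gather}
\dot\be=K\,\bq\times\uv k+\dot\omega_{\rm GR}\,\uv k\times\be\,, \label{eq:edot}\\
K=\frac{3sc^2}{V}\,,\qquad \dot\omega_{\rm GR}=\frac{3n_bV^2}{c^2}\,.\nonumber
\end{gather}
The terms in $h$ single out no direction in the rest frame of the binary. Their secular contribution to $\dot\be$ is therefore at most of order $he$, which is negligible here even for $h$ of order the Hubble rate. The eccentricity vector isolates the dipole from the drift.

\section{Dipole response of a neutron star}\label{sec:star}

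An upper limit on $\bq$ requires a lower limit on $s$. We now obtain one without choosing an equation of state. In this section $c=1$.

Consider a cold, static, spherical star of radius $R$, with energy density $\rho$, pressure $p\ge0$ and baryon density $n$. The enclosed mass $m(r)$ and baryon number $N(r)$ obey
\begin{equation}
m'=4\pi r^2\rho\,,\qquad N'=\frac{4\pi r^2n}{\sqrt{1-2Gm/r}}\,. \label{eq:mN}
\end{equation}
In equilibrium, $M_*=m(R)$ is stationary under rearrangements that conserve baryon number \cite{Weinberg}. To find its first-order change with $G$, we may therefore keep the function $N(r)$ fixed. Equation~(\ref{eq:mN}) and the first law then give
\begin{equation}
\frac{\delta\rho}{\rho+p}=\frac{\delta n}{n}=-\frac{G\,\delta m+m\,\delta G}{r-2Gm}\,.
\end{equation}
Define the integrating factor
\begin{equation}
\sigma(r)=\exp\left[-\int_r^R\frac{4\pi G\bar r^2(\rho+p)}{\bar r-2Gm}\,d\bar r\right]. \label{eq:sigma}
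\end{equation}
The equation $\delta m'=4\pi r^2\delta\rho$ becomes $(\sigma\,\delta m)'=-m\sigma'\,\delta G/G$. Integrating with $\delta m(0)=0$ and $\sigma(R)=1$, and then integrating by parts, we find
\begin{equation}
s=\frac1{M_*}\int_0^R m\,\sigma'\,dr=1-\frac1{M_*}\int_0^{M_*}\sigma\,dm\,. \label{eq:sexact}
\end{equation}

Assume now that the density does not increase outwards. With $x=(m/M_*)^{1/3}$ this implies $r\le Rx$. In terms of the compactness $C=GM_*/R$,
\begin{equation}
0<r-2Gm\le Rx\,(1-2Cx^2)\,.
\end{equation}
We also have $4\pi r^2(\rho+p)\,dr\ge dm=3M_*x^2dx$. Inserting both inequalities in Eq.~(\ref{eq:sigma}) gives
\begin{equation}
-\ln\sigma\ge\int_x^1\frac{3C\bar x\,d\bar x}{1-2C\bar x^2}=\frac34\ln\frac{1-2Cx^2}{1-2C}\,.
\end{equation}
Equation~(\ref{eq:sexact}) then yields
\begin{equation}
s\ge s_0(C)\equiv1-3\int_0^1\left(\frac{1-2C}{1-2Cx^2}\right)^{3/4}x^2\,dx\,. \label{eq:s0}
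\end{equation}
The ratio in parentheses is decreasing and concave in $C$, and so is its $3/4$ power. Hence $s_0$ is increasing and convex. It starts as $3C/5$ at small $C$.

We adopt $M_*\ge1.3\,M_\odot$ and $R\le13.3$~km, the upper end of the range inferred from GW170817 \cite{Abbott}. Then $C\ge0.144$, and the binomial series for the integrand gives
\begin{equation}
s\ge1-0.7751\times1.1591=0.102\,.
\end{equation}
For $1.2\,M_\odot$ the bound would be $0.093$. There is little room to improve Eq.~(\ref{eq:s0}). A star of uniform density has $\sigma=\frac32[(1-2C)/(1-2Cx^2)]^{1/2}-\frac12$, which gives $s=0.104$ at $C=0.144$.

Below we neglect stellar rotation and use $s=0.10$. All central values and errors scale as $1/s$, so the limits are conservative. The value $s\simeq0.16$ used in Ref.~\cite{Zhu} for a specific equation of state would tighten them by a factor of $1.6$.

\section{Pulsar Data Analysis}\label{sec:data}

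Equation~(\ref{eq:edot}) can be tested through the measured drift of $\be$, or through its present size.

For the first test, let $\uv I$ point to the ascending node and put $\uv J=\uv k\times\uv I$. Write $\be=e\,\uv e=e_x\uv I+e_y\uv J$, and let $\omega$ be the longitude of periastron. The components of Eq.~(\ref{eq:edot}) are
\begin{align}
K\,\bq\cdot\uv I&=\dot\omega_{\rm GR}\,e_x-\dot e_y\,,\nonumber\\
K\,\bq\cdot\uv J&=\dot\omega_{\rm GR}\,e_y+\dot e_x\,,\label{eq:proj}\\
K\,\bq\cdot\uv e&=e\,(\dot\omega_{\rm GR}-\dot\omega)\,.\nonumber
\end{align}
The last line is a combination of the first two, and is useful when only $\dot\omega$ has been fitted. The axes follow from the inclination $i$ and the position angle $\Omega$ of the node:
\begin{align}
\uv I&=\cos\Omega\,\uv N+\sin\Omega\,\uv E\,,\nonumber\\
\uv J&=\cos i\,(\cos\Omega\,\uv E-\sin\Omega\,\uv N)+\sin i\,\uv n\,.
\end{align}
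Here $\uv N$ and $\uv E$ point north and east on the sky, and $\uv n$ points to the pulsar. Two binaries with different, known orbital planes suffice to determine $\bq$. We use PSR~J1713+0747 \cite{Zhu} and PSR~J0437$-$4715 \cite{Reardon}, whose parameters are listed in Table~\ref{tab:input}.

\begin{table}[t]
\caption{Published timing parameters, from Table 1 of Ref.~\cite{Zhu} and the PPTA-DR3 column of Table 1 of Ref.~\cite{Reardon}. The last three rows are derived here, with $s=0.10$.}
\label{tab:input}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & J1713+0747 & J0437$-$4715\\ \hline
Right ascension (deg) & 258.456 & 69.316\\
Declination (deg) & 7.794 & $-47.253$\\
$P_b$ (d) & 67.8251 & 5.74105\\
Pulsar mass ($M_\odot$) & 1.33(10) & 1.418(44)\\
Companion mass ($M_\odot$) & 0.290(11) & 0.221(4)\\
$i$ (deg) & 71.69(19) & 137.506(16)\\
$\Omega$ (deg) & 89.7(6) & 208.3(8)\\
$e_x,\ e_y$ ($10^{-5}$) & $-7.478,\ 0.497$ & \\
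$\dot e_x,\ \dot e_y$ ($10^{-17}\,{\rm s}^{-1}$) & $0.4(4),\ -1.7(4)$ & \\
$e$ ($10^{-5}$), $\omega$ (deg) & & $1.918,\ 1.359$\\
$\dot\omega$ (deg/yr) & & 0.0155(8)\\ \hline
$V$ (km/s) & 61.3 & 140.2\\
$\dot\omega_{\rm GR}$ ($10^{-13}\,{\rm s}^{-1}$) & 1.35(6) & 83.1(1.6)\\
$K$ ($10^{11}$ m/s) & 4.40 & 1.92
\end{tabular}
\end{ruledtabular}
\end{table}

For the second test, suppose that $\bq$ has been constant over many precession periods. The general solution of Eq.~(\ref{eq:edot}) is
\begin{equation}
\be=\frac{sc^4}{GMn_b^2}\,(\bq_\perp+\mathbf b)\,, \label{eq:forced}
\end{equation}
where $\bq_\perp$ is the projection of $\bq$ on the orbital plane. The vector $\mathbf b$ has constant length and rotates in that plane at the rate $\dot\omega_{\rm GR}$. Each binary therefore measures
\begin{equation}
X\equiv\frac{GMn_b^2\,e}{sc^4}=|\bq_\perp+\mathbf b|\,. \label{eq:X}
\end{equation}
A small $X$ can conceal a large gradient only through a chance cancellation or a chance orientation.

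Following Ref.~\cite{DS}, we take the phase of $\mathbf b$ in an old system to be uniform, for given $\uv k$ and $|\mathbf b|$. We take $\uv k$ to be isotropic. We assume nothing about $|\mathbf b|$, which may depend on $\bq$ and $\uv k$. This freedom is needed, since a binary that was born circular has $|\mathbf b|=|\bq_\perp|$. We claim that, for $0\le u\le1$,
\begin{equation}
{\rm Prob}\,(X\le u|\bq|)\le F(u)\equiv\frac{1+u-\sqrt{1-u^2}}{2}\,. \label{eq:F}
\end{equation}

To prove this, let $\theta$ be the angle between $\uv k$ and $\bq$. The event $\sin\theta\le u$ has probability $P_0=1-\sqrt{1-u^2}$. If instead $\sin\theta>u$, the disk of radius $u|\bq|$ about the origin subtends an angle $2\arcsin(u/\sin\theta)$ at the point $\bq_\perp$. The vector $\mathbf b$ must point into this wedge. Thus the probability is at most $P_0+W$, where
\begin{equation}
W=\int_{\sin\theta>u}\frac{\arcsin(u/\sin\theta)}{\pi}\,\frac{\sin\theta\,d\theta}{2}\,.
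\end{equation}
To evaluate $W$, consider the component $\sin\theta\sin\chi$ of $\uv k$ along a fixed axis normal to $\bq$. It is uniform on $[-1,1]$, so its modulus is at most $u$ with probability $u$. Averaging first over the azimuth $\chi$ shows that the same probability equals $P_0+2W$. Hence $P_0+W=(u+P_0)/2=F(u)$, as claimed. For each $u$ the bound is attained by $|\mathbf b|^2=|\bq|^2\max(0,\sin^2\theta-u^2)$.

Extend $F$ by setting $F(u)=1$ for $u>1$. If $|\bq|\ge Q$, Eq.~(\ref{eq:F}) shows that $F(X/Q)$ falls below any level $\alpha$ with probability at most $\alpha$. For $N_p$ independent binaries, Fisher's statistic
\begin{equation}
T(Q)=-2\sum_{j=1}^{N_p}\ln F(X_j/Q) \label{eq:T}
\end{equation}
is then stochastically no larger than a $\chi^2$ variable with $2N_p$ degrees of freedom. Rejecting $Q$ when $T(Q)$ exceeds the 95th percentile of that distribution gives an upper limit with at least 95\% coverage. This remains true if each $X_j$ is replaced by an overestimate.

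\section{Results}\label{sec:results}

In equatorial coordinates, the axes $\uv I$ and $\uv J$ of J1713+0747 and the axis $\uv e$ of J0437$-$4715 are
\begin{align}
\uv u_1&=(+0.980,\,-0.199,\,+0.005)\,,\nonumber\\
\uv u_2&=(-0.195,\,-0.964,\,-0.183)\,,\\
\uv u_3&=(+0.202,\,-0.762,\,-0.615)\,.\nonumber
\end{align}
The corresponding right-hand sides of Eq.~(\ref{eq:proj}) are $0.69\pm0.40$, $0.47\pm0.40$ and $-0.50\pm0.90$, in units of $10^{-17}\,{\rm s}^{-1}$. These errors include that of $\dot\omega_{\rm GR}$. Dividing by $K$ gives the projections $q_j=\bq\cdot\uv u_j$:
\begin{align}
q_1&=(+1.58\pm0.91)\times10^{-29}\,{\rm m}^{-1}\,,\nonumber\\
q_2&=(+1.06\pm0.91)\times10^{-29}\,{\rm m}^{-1}\,,\label{eq:qj}\\
q_3&=(-2.6\pm4.7)\times10^{-29}\,{\rm m}^{-1}\,.\nonumber
\end{align}
We treat the errors as independent, since $\dot e_x$ and $\dot e_y$ multiply orbital harmonics that are in quadrature. The published errors have one significant digit, so ours are uncertain by about 10\%.

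The gradients in the rest frames of the Sun and the pulsars differ by $h\,\Delta\mathbf v/c^2$. Lunar laser ranging (LLR) gives $2h=\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ \cite{LLR}, so the difference is at most of order $10^{-33}\,{\rm m}^{-1}$. We may therefore combine the three projections:
\begin{equation}
\begin{pmatrix}q^x\\ q^y\\ q^z\end{pmatrix}=
\begin{pmatrix}0.950&-0.265&0.087\\ -0.329&-1.264&0.373\\ 0.720&1.480&-2.060\end{pmatrix}
\begin{pmatrix}q_1\\ q_2\\ q_3\end{pmatrix}.
\end{equation}
The result is
\begin{align}
q^x&=(+1.0\pm1.0)\times10^{-29}\,{\rm m}^{-1}\,,\nonumber\\
q^y&=(-2.8\pm2.1)\times10^{-29}\,{\rm m}^{-1}\,,\label{eq:qxyz}\\
q^z&=(+8.1\pm9.8)\times10^{-29}\,{\rm m}^{-1}\,.\nonumber
\end{align}
It is consistent with zero, with $\chi^2=4.7$ for three degrees of freedom. The GPS errors on the same axes are $(6.74,\,5.88,\,6.59)\times10^{-26}\,{\rm m}^{-1}$ \cite{Li}, larger by factors of about $6800$, $2800$ and $670$. This comparison takes the GPS errors at face value, although the frequency signal on which they rest is absent for a universal coupling.

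The third projection is the least secure. Reference~\cite{Reardon} also analyzes a longer data set, for which it finds the noise model to be incomplete. That set gives $\dot\omega=0.0134(6)$~deg/yr, which is $2.7\sigma$ below the relativistic value and would imply $q_3=(10\pm4)\times10^{-29}\,{\rm m}^{-1}$. The shift indicates the possible size of systematic errors in $q_3$. Neither of the next two results uses this pulsar.

We next impose Eq.~(\ref{eq:kin}), without using LLR. The Sun moves at $369.8$~km/s towards right ascension $167.94^\circ$ and declination $-6.94^\circ$ \cite{Planck}. This direction happens to lie within $7^\circ$ of the line of nodes of J1713+0747, and its component along $\uv u_1$ is $-367$~km/s. Since $\uv u_1$ lies in the plane of the sky, the unknown radial velocity of the binary does not enter. Its proper motion along $\uv u_1$ is $4.90$~mas/yr at a parallax of $0.87$~mas \cite{Zhu}, or $+27$~km/s. Thus $\mathbf w\cdot\uv u_1\simeq-340$~km/s, and
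\begin{equation}
g\dot\phi=\frac{c^2q_1}{\mathbf w\cdot\uv u_1}=(-1.3\pm0.8)\times10^{-10}\,{\rm yr}^{-1}\,. \label{eq:gphi}
\end{equation}
The error is about equal to the Hubble rate. The 95\% limit, $|g\dot\phi|<3\times10^{-10}\,{\rm yr}^{-1}$, is more than seven orders of magnitude below the GPS sensitivity of about $10^{-2}\,{\rm yr}^{-1}$ estimated in Ref.~\cite{Li} for this coupling.

\begin{table}[t]
\caption{Binaries used in the statistical test \cite{Stairs,Gonzalez,ATNF}. The values of $X$ follow from Eq.~(\ref{eq:X}) with $M/s=18\,M_\odot$ and are in units of $10^{-29}\,{\rm m}^{-1}$. The last column uses $Q=4.4$ in the same units.}
\label{tab:wide}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Pulsar & $P_b$ (d) & $e$ ($10^{-4}$) & $X$ & $F(X/Q)$\\ \hline
J0407+1607 & 669.07 & 9.37 & 0.327 & 0.0386\\
J2016+1948 & 635.02 & 14.8 & 0.574 & 0.0695\\
J1640+2224 & 175.46 & 7.97 & 4.05 & 0.764\\
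J1643$-$1224 & 147.02 & 5.06 & 3.66 & 0.639\\
B1953+29 & 117.35 & 3.30 & 3.75 & 0.664\\
J1853+1303 & 115.65 & 0.237 & 0.277 & 0.0325\\
J1751$-$2857 & 110.75 & 1.28 & 1.63 & 0.221
\end{tabular}
\end{ruledtabular}
\end{table}

For the statistical test we take the systems with $P_b>100$~d from the sample of recycled pulsars with white dwarf companions in Ref.~\cite{Stairs}. They are listed in Table~\ref{tab:wide}. The cut is on the period, which the gradient does not change. We assume that membership of the parent sample is unaffected by the forced eccentricity, which at our limit is at most a few percent. The precession periods are below $70$~Myr, while the spin-down ages exceed $1$~Gyr.

For companions lighter than $0.5\,M_\odot$, Eq.~(\ref{eq:s0}) gives $M/s\le18\,M_\odot$ at a pulsar mass of $1.3\,M_\odot$. Because $s_0$ is convex and vanishes at zero, the same inequality holds for heavier pulsars. The tabulated $X_j$ are therefore overestimates. At $Q=4.4\times10^{-29}\,{\rm m}^{-1}$ they give $T=24.0$, above the 95th percentile of $23.7$ for 14 degrees of freedom. A static gradient in any direction thus obeys
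\begin{equation}
|\bq|<4.4\times10^{-29}\,{\rm m}^{-1}\qquad(95\%\ {\rm confidence})\,, \label{eq:stat}
\end{equation}
or $|\nabla\ln G|<2.7\times10^{-3}\,{\rm Gpc}^{-1}$. The number depends on the period cut, because tighter binaries are less sensitive and dilute $T$. A cut at $200$~d would leave two systems and give $1.8\times10^{-29}\,{\rm m}^{-1}$. We quote the weaker limit from the larger sample.

We can compare these results with the solar system. Planetary precessions limit a uniform acceleration relative to the Sun to several times $10^{-15}\,{\rm m\,s^{-2}}$ \cite{Iorio12}. By Eq.~(\ref{eq:f}), this corresponds to $|\bq|\lesssim10^{-26}\,{\rm m}^{-1}$. If the field is static in the CMB frame, the motion of the Sun produces a drift $h=\mathbf w\cdot\bq$, and LLR limits that one component to $10^{-27}\,{\rm m}^{-1}$. Equation~(\ref{eq:stat}) improves on these limits by factors of about $200$ and $20$, and covers all directions.

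Reference~\cite{Iorio11} quotes $\Delta G/G\lesssim10^{-17}$ over 1~au towards the Galactic Center, nominally $3\times10^{-29}\,{\rm m}^{-1}$ for one component of $\bq$. That figure refers to a phenomenological force law under which semimajor axes drift secularly. It does not carry over to a static scalar gradient, which conserves orbital energy. By Eq.~(\ref{eq:f}), a scalar gradient of that size accelerates the planets by only $2\times10^{-17}\,{\rm m\,s^{-2}}$, far below the limit of Ref.~\cite{Iorio12}.

\section{Conclusions and Outlook}

We have shown that the dipole of a universally coupled scalar field acts on an orbital network only through gravitational binding, and that a neutron star of given compactness has a guaranteed minimum response to it. Published pulsar timing then determines the full vector $\bq$ [Eq.~(\ref{eq:qxyz})], reaches the Hubble rate for the dipole associated with the CMB frame [Eq.~(\ref{eq:gphi})], and bounds a static gradient in every direction [Eq.~(\ref{eq:stat})]. We find no evidence for a dipole.

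The improvement concerns the spatial gradient. For a field that is exactly uniform in the CMB frame, the LLR measurement of $\dot G$ limits $g\dot\phi$ about four orders of magnitude more tightly than Eq.~(\ref{eq:gphi}), and implies $|\bq|\lesssim2\times10^{-33}\,{\rm m}^{-1}$. LLR measures one component of $\partial_\mu\ln A$, however, and the pulsars supply the other three. A detection near the present level would indicate a field whose gradient is spacelike.

Our numbers rely on published fits and on the assumptions of Sec.~\ref{sec:fields}. If the field has nonlinear effects inside neutron stars, $1-2s$ must be replaced by the ratio of the star's scalar charge per unit mass to that of ordinary matter \cite{DEF}. The data then constrain the product $s\bq$, and Eq.~(\ref{eq:s0}) need not apply.

The direct test can be improved with data already recorded. For white timing noise, the error on $\dot\be$ falls as the $-3/2$ power of the observing span, and the J1713+0747 data used here end in 2014. By Eq.~(\ref{eq:edot}), the timing signal at fixed masses is proportional to $P_b$. One more precisely timed wide binary, of known orientation and with its plane containing the celestial pole, would bring $q^z$ closer to the precision of the other two components. The natural next step is to fit a common $\bq$ directly to the arrival times of all binaries in the pulsar timing arrays.

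\end{document}
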